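\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[hmargin=1in,vmargin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Continuation of Large Deflections of a Flow-Driven Cantilever:\\ A Tip Criterion, and Global Solutions with a Tip Mass}
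\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We study an undamped cantilever with the quasilinear stiffness of the inextensible theory, coupled to a potential flow under Kutta-Joukowski conditions. Deliyianni, Lasiecka and Webster obtained local strong solutions at subsonic speeds. We show that, for data of any size and at every flow speed, regularity is decided at one point, the free tip. A strong solution can break down at a time $T^*$ only if the tip speed reaches the order $(T^*-t)^{-1}$. If the tip carries a point mass, however small, then every strong solution is global. The proof writes the beam as a Schr\"odinger equation on an interval. Boundary trace estimates, bilinear estimates and normal forms then reduce the growth of the higher energy to one explicit boundary term. Whether a massless tip can actually produce a singularity is left open.
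\vskip.15cm
\noindent{\em Key Terms}: aeroelasticity, cantilever, quasilinear beam, global regularity, continuation criterion, bilinear estimates
\vskip.15cm
\noindent{\em 2020 AMS}: 74F10, 74K10, 35B44, 35B60, 35Q74
\end{abstract}

\section{Introduction}
A cantilever in an axial flow begins to {\em flutter} once the flow is fast enough. The resulting oscillations are large and persistent, which makes them useful for energy harvesting \cite{erturk}. A theory of solutions for this regime has to allow large data and long times.

For panels with von Karman nonlinearities such a theory is available, because the restoring force is locally Lipschitz on the energy space \cite{supersonic}. The restoring force of an {\em inextensible} cantilever \cite{inext1} is quasilinear. Its strong solutions are constructed two derivatives above the energy level \cite{maria2,DLW}, and the known estimates at that level close only for short times. In this paper we identify the only obstruction to continuing these solutions, and we show that any mass at the tip removes it.

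\subsection{Axial Flow-Beam Model}
Let $\phi(x,z,t)$ be the flow potential on $\R^2_+=\{z>0\}$, and let $w(x,t)$, $0<x<L$, be the deflection of the beam. The parameters are the flow speed $U\in\R$, the stiffness $D>0$ and the tip mass $m\ge0$. We write $\psi=\phi_t+U\phi_x$ and $p=\psi|_{z=0}$. The system is
\begin{equation}\label{system}
\begin{cases}
(\partial_t+U\partial_x)^2\phi=\Delta\phi&\text{in }\R^2_+,\\
\partial_z\phi=w_t+Uw_x&\text{on }(0,L),\\
p=0&\text{on }\R\setminus[0,L],\\
w_{tt}+D\partial_x^2\big[(1+w_x^2)w_{xx}\big]-D\partial_x\big[w_{xx}^2w_x\big]=p&\text{in }(0,L),\\
w=w_x=0&\text{at }x=0,\\
w_{xx}=0,\quad D(1+w_x^2)w_{xxx}=m\,w_{tt}&\text{at }x=L.
\end{cases}
\end{equation}
At subsonic speeds we also impose the Kutta condition, which forbids an inverse square root singularity of $p$ at the trailing edge; see \eqref{kutta}. The case $m=0$, $|U|<1$ is the system of \cite{DLW}.

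\subsection{The Cantilever as a Dispersive Equation}
The potential energy of the beam is
\[
\cV(w)=\frac D2\int_0^L(1+w_x^2)w_{xx}^2\,dx=\frac12\|\kappa\|^2,\qquad \kappa=a\,w_{xx},\quad a=\sqrt{D(1+w_x^2)} .
\]
Formally, $w_t+i\kappa$ solves the Schr\"odinger equation $(\partial_t-i\partial_xa\partial_x)(w_t+i\kappa)=p$. The same device is used for Korteweg fluids in \cite{BDD}. The energy controls this function in $L^2$, while strong solutions correspond to $H^2$. On a bounded interval there is no local smoothing: a wave of frequency $N$ meets the boundary about $N$ times per unit time, and the effects of these reflections must be summed.

\subsection{Statement of Main Results and Discussion of Previous Work}
The state is $y=(\phi,\psi;w,w_t)$. The energy space $Y$, the set $\cD$ of regular compatible states, and strong solutions are defined in Section \ref{local}. The quantity $\|y_t\|_Y$ plays the role of the graph norm on $\cD$. All constants may depend on $U,D,L,m$. We first record a supporting local result.

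\begin{theorem}\label{th:local}
Let $U\in\R$, $m\ge0$ and $y_0\in\cD$. Then \eqref{system} has a unique maximal strong solution with $y(0)=y_0$. It belongs to $C^1([0,T^*);Y)$, takes values in $\cD$, and satisfies the energy identity \eqref{energy0}. For each $T>0$ we have $\|y(t)\|_Y\le R(T,\|y_0\|_Y)$ for $t<\min(T,T^*)$. If $T^*<\infty$, then $\|y_t(t)\|_Y\to\infty$ as $t\nearrow T^*$.
\end{theorem}

Our two main results concern this solution. In both, $T>0$ is arbitrary and $C$ depends only on $T$ and on the energy norm $\|y_0\|_Y$.

\begin{theorem}[Free Tip]\label{th:free}
Let $m=0$, $U\in\R$ and $y_0\in\cD$.
\begin{enumerate}[label=(\roman*)]
\item For $t<\min(T,T^*)$,
\[
\|y_t(t)\|_Y\le C\big(1+\|y_t(0)\|_Y\big)\exp\Big(Ct\max_{0\le s\le t}\big[w_x(L,s)\,w_t(L,s)\big]_+\Big).
\]
\item Either the solution is global, or $T^*<\infty$ and
\[
\limsup_{t\nearrow T^*}\,(T^*-t)\,w_x(L,t)\,w_t(L,t)>0,\qquad\text{while}\qquad\int_0^{T^*}w_t(L,t)^2\,dt<\infty .
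\]
In particular, the solution stays strong as long as the tip velocity stays bounded.
\item $T^*\ge c_0\,(1+\|y_t(0)\|_Y)^{-1/4}$, where $c_0>0$ depends only on $\|y_0\|_Y$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Tip Mass]\label{th:mass}
Let $m>0$, $U\in\R$ and $y_0\in\cD$. Then $T^*=\infty$, and
\[
\|y_t(t)\|_Y\le C\big(1+\|y_t(0)\|_Y\big),\qquad 0\le t\le T .
\]
\end{theorem}

\begin{remark}[What Remains Open]
We neither prove nor disprove that $T^*=\infty$ for all data when $m=0$. Proposition \ref{key} shows that, up to errors which allow only exponential growth, the higher energy is produced at the rate
\[
\frac34\,\frac{w_xw_t}{1+w_x^2}\,w_{tt}^2\,\Big|_{x=L}.
\]
This term is cubic in $w_t(L,\cdot)$ and $w_{tt}(L,\cdot)$, and our sharp bounds on these traces are only in $L^2$. The frequencies of the linear cantilever are essentially proportional to the odd squares. Even in the linear case, therefore, higher integrability of the traces is an arithmetic question; see \cite{rudin} and the recent fourth moment bounds \cite{demeter,lewko}. We know no analogue of these bounds for the quasilinear dynamics.
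\end{remark}

The closest earlier result is \cite[Theorem 1.2]{DLW}, which gives local strong solutions for $m=0$ and $|U|<1$. It rests on a Riccati inequality for the higher energy from \cite{maria2}, and the lifespan obtained in that way is at best of order $\|y_t(0)\|_Y^{-2}$ for large data. The global solutions of \cite{maria2}, for a beam without the flow but with nonlinear inertia, require Kelvin-Voigt damping and small data. We are not aware of an earlier large data global result, or of a boundary continuation criterion, for this stiffness law, even without the flow. Remark \ref{compare} compares our class of solutions with that of \cite{DLW}.

The flow analysis below is auxiliary. The state variable $\psi$ and the $H^{-1/2}$ estimate for its trace come from \cite{supersonic,KJ}. The reduction to the finite Hilbert transform is classical in airfoil theory \cite{tricomi,bal0}.

For the beam we adapt tools from dispersive equations. Bilinear virial identities are developed in \cite{PV}, and modified energies for quasilinear problems in \cite{HITW}. Ifrim and Tataru \cite{IT} combine interaction Morawetz estimates with corrected mass and momentum densities to treat small solutions of quasilinear Schr\"odinger equations on the line. Related bilinear estimates are used on periodic domains in \cite{TZ}.

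{\bf Summary}: The new steps are (i) boundary and bilinear estimates for the quasilinear cantilever whose constants depend only on the energy, (ii) the removal of all interior sources of fast growth, and (iii) the computation of the remaining boundary term.

\subsection{Outline of the Remainder of the Paper}
Section \ref{flow} solves the flow equation for a given downwash. Section \ref{nonlinear} proves Theorem \ref{th:local}, then the key estimate, Proposition \ref{key}, and finally Theorems \ref{th:free} and \ref{th:mass}. Norms without subscripts are $L^2$ norms, and $\|\cdot\|_{-1/2}$ is the norm of $H^{-1/2}(\R)$.

\section{Development of the Linear Flow Theory}\label{flow}

\subsection{State Space and the Kutta Condition}
For $\Phi=(\phi,\psi)\in Y_f\equiv H^1(\R^2_+)\times L^2(\R^2_+)$ let
\[
\bA_0\Phi=(\psi-U\phi_x,\ \Delta\phi-U\psi_x),\qquad \cD_{\max}=\{\Phi\in Y_f:\bA_0\Phi\in Y_f\}.
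\]
A hat denotes the unitary Fourier transform in $x$. For each frequency $\xi$ put
\[
e(\Phi)=\int_0^\infty\big(|\hat\phi_z|^2+\xi^2|\hat\phi|^2+|\hat\psi|^2\big)dz ,
\]
and let $e(\cdot,\cdot)$ be the associated real bilinear form. We set $[\cdot,\cdot]=\int e(\cdot,\cdot)\,d\xi$ and $E_f(\Phi)=\frac12[\Phi,\Phi]$.

If $\Phi\in\cD_{\max}$, then $\hat\phi\in H^2(\R_+)$ and $\hat\psi\in H^1(\R_+)$ for a.e.\ $\xi$. Thus the traces $\hat p=\hat\psi|_{z=0}$ and $\hat n=\hat\phi_z|_{z=0}$ exist, and integration by parts gives
\begin{equation}\label{green}
e(\bA_0\Phi,\Phi)=-\re(\hat n\,\overline{\hat p}).
\end{equation}

Let $\mu=1+iU\xi$, let $\sigma=\sqrt{\mu^2+\xi^2}$ with $\re\sigma>0$, and let $\sT=\sigma/\mu$. For fixed $\xi$, the equation $\Phi-\bA_0\Phi=F=(f_1,f_2)$ reads
\[
\hat\psi=\mu\hat\phi-\hat f_1,\qquad -\hat\phi_{zz}+\sigma^2\hat\phi=\mu\hat f_1+\hat f_2 .
\]
It has exactly one square integrable solution for each value of $\hat p$. By \eqref{green}, the solution with $\hat p=0$ satisfies $e(\Phi)\le e(F)$; call its Neumann trace $\hat n_F$. The solution with $F=0$ is $\hat p\,e^{-\sigma z}(1/\mu,1)$, and for it $e(\Phi)=\re\sT\,|\hat p|^2$. Hence
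\begin{equation}\label{possio}
\hat n=\hat n_F-\sT\hat p,\qquad \re\sT=\frac{|\sigma|^2+\xi^2+|\mu|^2}{2|\mu|^2\re\sigma}\simeq(1+|\xi|)^{2s},
\end{equation}
where $s=\frac12,-\frac12,-\frac14,0$ for $U=0$, $0<|U|<1$, $|U|=1$, $|U|>1$, respectively. For every $\hat p$ we have $\re(\hat n\overline{\hat p})=e(F,\Phi)-e(\Phi)\le e(F)/4$. Maximizing in $\hat p$ gives $|\hat n_F|^2\le\re\sT\;e(F)$.

It follows that $\Phi\mapsto(F,p)$ is an isomorphism of $\cD_{\max}$ onto $Y_f\times H^s(\R)$, and that $\|n_F\|_{H^{-s}}\lesssim\|F\|_{Y_f}$.

For $d\in H^1(0,L)$, let $\cD_f(d)$ be the set of $\Phi\in\cD_{\max}$ such that $\operatorname{supp}p\subset[0,L]$ and $n=d$ on $(0,L)$. When $0<|U|<1$ we also require the {\em Kutta condition}
\begin{equation}\label{kutta}
p-c\,p_*\in L^3(0,L)\ \text{ for some }c\in\R,\qquad p_*(x)=\Big(\frac{L-x}{x}\Big)^{(\sgn U)/2}.
\end{equation}
In that case we put $\alpha_U=\sqrt{1-U^2}/U$ and $\mathfrak s(p)=\frac{\pi L}2|\alpha_U|c^2$. At all other speeds $\mathfrak s(p)=0$. The pairing $\langle p,d\rangle$ is defined through any $H^1(\R)$ extension of $d$.

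\subsection{Dissipativity and the Resolvent Equation}
Let $\mathcal H$ be the Hilbert transform, with symbol $-i\sgn\xi$. We use the following classical facts about $\mathcal H$ on $(0,L)$; see \cite[Section 4.3]{tricomi} and \cite[Section 3]{COR}. The operator is injective on $L^3(0,L)$. Its range there consists of the functions orthogonal to $(x(L-x))^{-1/2}$. Also, $\mathcal Hp_*=\sgn U$ on $(0,L)$. Consequently $\mathcal H$ is an isomorphism of $L^3(0,L)\oplus\R p_*$ onto $L^3(0,L)$.

\begin{lemma}\label{resolvent}
Every $\Phi\in\cD_f(d)$ satisfies
\begin{equation}\label{passive}
[\bA_0\Phi,\Phi]=-\langle p,d\rangle-\mathfrak s(p).
\end{equation}
For $F\in Y_f$ and $d\in H^1(0,L)$ there is a unique $\Phi\in\cD_f(d)$ with $\Phi-\bA_0\Phi=F$. The linear map $(F,d)\mapsto(\Phi,p)\in Y_f\times H^{-1/2}(\R)$ is bounded.
\end{lemma}

\begin{proof}
By \eqref{possio}, we must solve $\sT p=n_F-d$ on $(0,L)$.

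If $U=0$ or $|U|\ge1$, then $|\sT|\lesssim\re\sT$. So Lax--Milgram applies on $\{p\in H^s(\R):\operatorname{supp}p\subset[0,L]\}$. Since $C_0^\infty(0,L)$ is dense in this space and $n\in H^{-s}$, \eqref{green} gives \eqref{passive}.

If $0<|U|<1$, then $\sT=\alpha_U\mathcal H+K$, where $K$ has symbol $O((1+|\xi|)^{-1})$. The symbol of $\mathcal H$ is imaginary and $n_F-Kp\in H^{1/2}$. Hence
\[
\int_\R\re(\hat n\overline{\hat p})\,d\xi=\int_0^L(n_F-Kp)\,p\,dx=\langle p,d\rangle+\alpha_U\int_0^Lp\,\mathcal Hp\,dx .
\]
Since $\mathcal H$ is skew-symmetric between $L^3$ and $L^{3/2}$, the last term equals $\alpha_Uc^2\int p_*\mathcal Hp_*=\mathfrak s(p)$. This proves \eqref{passive}, and with it uniqueness. Finally, $K:H^{-1/2}(\R)\to L^3(0,L)$ is compact, so the Fredholm alternative gives existence and the bound.
\end{proof}

\begin{remark}\label{compare}
The strong solutions in \cite{DLW} are taken with $\psi(t)\in H^1(\R^2_+)$. Then $p\in H^{1/2}\subset L^3$, so \eqref{kutta} holds with $c=0$, and our theorems apply to every such solution. We admit the leading edge singularity $p_*$ because, by the proof above, the resolvent equation is solvable with $c=0$ only for $(F,d)$ in a hyperplane.
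\end{remark}

\subsection{Trace Regularity and Generation}
\begin{lemma}[Flow Trace Regularity]\label{flowtrace}
Let $\Phi:[t_0,t_1]\to Y_f$ be Lipschitz, with $\Phi_t=\bA_0\Phi$ a.e. Then
\[
\int_{t_0}^{t_1}\|p\|_{-1/2}^2\,dt\le2E_f(\Phi(t_0))+2E_f(\Phi(t_1))+2\int_{t_0}^{t_1}E_f(\Phi)\,dt .
\]
\end{lemma}
\begin{proof}
For a.e.\ $\xi$,
\[
2\frac d{dt}\re\int_0^\infty\hat\psi\,\overline{\hat\phi_z}\,dz=\xi^2|\hat\phi(\xi,0)|^2-|\hat p|^2-|\hat n|^2\le|\xi|\,e(\Phi)-|\hat p|^2 .
\]
Integrate in $t$, divide by $(1+\xi^2)^{1/2}$, and integrate in $\xi$.
\end{proof}

\begin{proposition}\label{flowsolve}
Let $d\in H^1(0,T;H^1(0,L))$ and $\Phi_0\in\cD_f(d(0))$. There is a unique $\Phi\in C^1([0,T];Y_f)$ with $\Phi(t)\in\cD_f(d(t))$, $\Phi_t=\bA_0\Phi$ and $\Phi(0)=\Phi_0$. For $l=0,1$,
\[
\|\partial_t^l\Phi\|_{C([0,T];Y_f)}+\|\partial_t^lp\|_{L^2(0,T;H^{-1/2})}\le Ce^{CT}\big(\|\bA_0^l\Phi_0\|_{Y_f}+\|\partial_t^ld\|_{L^2(0,T;H^1)}\big).
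\]
\end{proposition}
\begin{proof}
The estimates follow from \eqref{passive}, Lemma \ref{flowtrace}, the identity $\frac d{dt}\|\phi\|^2=2(\psi,\phi)$ and Gronwall's inequality, applied to $\Phi$ and to its difference quotients. They imply uniqueness.

By Lemma \ref{resolvent}, $\bA_0-\frac12$ with domain $\cD_f(0)$ is maximal dissipative on $Y_f$. Let $\mathcal Nd$ be the solution in that lemma with $F=0$. For $d\in C^2([0,T];H^1)$, the Lumer-Phillips theorem gives a classical solution of $\Psi_t=\bA_0\Psi+\mathcal N(d-d_t)$ with $\Psi(0)=\Phi_0-\mathcal Nd(0)$. Take $\Phi=\Psi+\mathcal Nd$. General $d$ is reached by approximation with $d(0)$ fixed.
\end{proof}

\section{Nonlinear System}\label{nonlinear}
We write $u=w_x$ and $v=w_t$. The argument has four parts.
\begin{enumerate}
\item We construct local solutions and derive the identity for the higher energy.
\item We put the beam in Schr\"odinger form and derive a weighted momentum identity.
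\item Two choices of the weight give boundary estimates and bilinear estimates.
\item A third choice, together with normal forms, reduces the source of the higher energy to the tip term.
\end{enumerate}

\subsection{Strong Solutions and Proof of Theorem \ref{th:local}}\label{local}
Let $H^2_*=\{w\in H^2(0,L):w(0)=w_x(0)=0\}$. Let $L^2_m$ be the $L^2$ space of the measure $dx+m\delta_L$, with inner product $(\cdot,\cdot)_m$. The energy space is $Y=Y_f\times H^2_*\times L^2_m$.

A state $y=(\Phi;w,v)\in Y$ belongs to $\cD$ if $v\in H^2_*$, $\Phi\in\cD_f(v+Uw_x)$, and there is $\dot v\in L^2_m$ such that
\begin{equation}\label{weak}
(\dot v,\eta)_m+\cV'(w)\eta=\langle p,\eta\rangle\qquad\text{for all }\eta\in H^2_* .
\end{equation}
We then put $\mathcal F(y)=(\bA_0\Phi;v,\dot v)$. When $m=0$ and $p\in L^2$, the existence of $\dot v$ means that $w\in H^4$ and $w_{xx}(L)=w_{xxx}(L)=0$. A {\em strong solution} is a locally Lipschitz curve in $Y$ with $y\in\cD$ and $y_t=\mathcal F(y)$ for a.e.\ $t$.

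Suppose that $y^n\in\cD$, that $y^n\to y$ in $Y$, and that $\mathcal F(y^n)$ is bounded. Then Lemma \ref{resolvent} shows that $y\in\cD$ and $\mathcal F(y^n)\rightharpoonup\mathcal F(y)$. So a strong solution lies in $\cD$ at every time, and $y_t=\mathcal F(y)$ is weakly continuous.

\begin{proof}[Proof of Theorem \ref{th:local}]
{\bf Step 1: Energy.} Let $\cE=E_f(\Phi)+\frac12\|v\|_m^2+\cV(w)$. From \eqref{passive}, and \eqref{weak} with $\eta=v$,
\begin{equation}\label{energy0}
\cE(t)+\int_0^t\big(U\langle p,w_x\rangle+\mathfrak s(p)\big)ds=\cE(0).
\end{equation}
Lemma \ref{flowtrace} and the inequalities of Young and Gronwall give $\|y(t)\|_Y\le R(T,\|y_0\|_Y)$.

\smallskip\noindent{\bf Step 2: Differences.} For $\|w\|_{H^2_*}\le R$, the inequality $\|\eta_x\|_\infty\lesssim\|\eta\|^{1/4}\|\eta_{xx}\|^{3/4}$ gives
\begin{equation}\label{garding}
\cV''(w)(\eta,\eta)=D\int_0^L\big((1+u^2)\eta_{xx}^2+4uu_x\eta_x\eta_{xx}+u_x^2\eta_x^2\big)dx\ge\frac D2\|\eta_{xx}\|^2-C_R\|\eta\|^2 .
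\end{equation}
For two strong solutions put $\omega=w-\tilde w$ and $B=\int_0^1\cV''(\tilde w+\theta\omega)\,d\theta$. The form $B$ on $H^2_*$ is symmetric and locally Lipschitz in $t$. Testing with $\omega_t$ gives
\begin{equation}\label{difference}
\frac d{dt}\Big(E_f(\Phi-\tilde\Phi)+\tfrac12\|\omega_t\|_m^2+\tfrac12B(\omega,\omega)\Big)=\tfrac12B_t(\omega,\omega)-U\langle p-\tilde p,\omega_x\rangle-\mathfrak s(p-\tilde p).
\end{equation}
Add $C_R\|\omega\|^2$ to this energy. Lemma \ref{flowtrace} and Gronwall's inequality then give uniqueness.

\smallskip\noindent{\bf Step 3: Higher energy.} Define
\[
\cE_1=E_f(\Phi_t)+\tfrac12\|v_t\|_m^2+\tfrac12\cV''(w)(v,v),\qquad \cZ=\cE_1+C_R' .
\]
For $C_R'$ large, \eqref{garding} gives $\cZ\simeq1+\|y_t\|_Y^2$, with constants depending on $R$. Lemma \ref{flowtrace}, applied to $\Phi$ and its difference quotients, gives for intervals with $|I|\le1$
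\begin{equation}\label{pbound}
\int_I\|p\|_{-1/2}^2\,dt\lesssim R^2,\qquad\int_I\|p_t\|_{-1/2}^2\,dt\lesssim\sup_I\|y_t\|_Y^2 .
\end{equation}
Take $\tilde y=y(\cdot+\nu)$ in \eqref{difference}, integrate, divide by $\nu^2$, and let $\nu\to0$. The identity bounds the difference quotients of the coefficient $c$ of \eqref{kutta} in $L^2$, so $c\in H^1_{\rm loc}$. For a.e.\ $t_0<t_1$ we obtain
\begin{equation}\label{energy1}
\begin{gathered}
\cE_1(t_1)-\cE_1(t_0)=\int_{t_0}^{t_1}\big(J-U\langle p_t,v_x\rangle-\mathfrak s_1\big)dt,\\
J=\tfrac12\cV'''(w)(v,v,v)=3D\int_0^L\big(uv_xv_{xx}^2+u_xv_x^2v_{xx}\big)dx .
\end{gathered}
\end{equation}
Here $\mathfrak s_1=\frac{\pi L}2|\alpha_U|c_t^2$ if $0<|U|<1$, and $\mathfrak s_1=0$ otherwise.

\smallskip\noindent{\bf Step 4: Construction.} Let $V_n\subset H^2_*$ be increasing finite dimensional spaces that contain $w(0),v(0)$ and have dense union. We seek $w^n(t)\in V_n$ satisfying \eqref{weak} for $\eta\in V_n$, coupled to the exact flow.

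Given $\tilde w\in C^2([0,\tau];V_n)$ with the prescribed initial values, Proposition \ref{flowsolve} produces a pressure $\tilde p$. Define $w$, with the same initial values, by $(w_{tt},\eta)_m=\langle\tilde p,\eta\rangle-\cV'(\tilde w)\eta$. The value $\tilde p(0)$ is fixed and $\tilde p_t$ is controlled in $L^2(0,\tau;H^{-1/2})$. So $\tilde w\mapsto w$ is a contraction of a large ball when $\tau$ is small.

Steps 1--3 apply to the resulting solutions $y^n$. Moreover $\cZ^n(0)\le\cZ(0)$, since $v_t^n(0)$ is the orthogonal projection of $\dot v(0)$ onto $V_n$. Thus, for $t\le1$,
\begin{equation}\label{galerkin}
\cZ^n(t)\le\cZ(0)+Ct\sup_{[0,t]}(\cZ^n)^{3/2}+Ct^{1/2}\sup_{[0,t]}\cZ^n .
\end{equation}
Hence the $y^n$ extend, with $y_t^n$ uniformly bounded, to an interval whose length depends only on $R$ and $\cZ(0)$.

Along a subsequence, $y^n(t)\rightharpoonup y(t)$ for every $t$. Lemma \ref{resolvent} gives $\Phi(t)\in\cD_f(v+Uw_x)$ and $p^n(t)\rightharpoonup p(t)$. Fix $t$ and test with $\eta^n=w^n-\Pi_nw$, where $\Pi_n$ is the $H^2_*$ projection onto $V_n$. Since $\eta^n\to0$ in $C^1[0,L]$, we find
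\[
\int_0^L\big(1+(w_x^n)^2\big)w^n_{xx}\eta^n_{xx}\,dx\to0 .
\]
Therefore $w^n(t)\to w(t)$ strongly in $H^2_*$, and $y$ is a strong solution. From \eqref{galerkin} and lower semicontinuity, $\limsup_{t\searrow0}\cE_1(t)\le\cE_1(0)$.

\smallskip\noindent{\bf Step 5: Continuity.} By \eqref{energy1}, $\cE_1$ agrees a.e.\ with a continuous function $\cE_1^*$. Weak continuity of $y_t$ gives $\cE_1\le\cE_1^*$ everywhere. Restarting Step 4 at any time, and using uniqueness, gives $\cE_1^*\le\cE_1$. So $\cE_1$ is continuous, and by \eqref{garding} $y_t$ is strongly continuous. The last assertion of the theorem follows from the lifespan in Step 4.
\end{proof}

\subsection{The Key Estimate and the Schr\"odinger Form}
\begin{proposition}\label{key}
Let $N\ge1$, and let $I$ be a compact interval with $N^{-2}\le|I|\le1$. Put $\eps=|I|+N^{-1}$. Suppose that a strong solution satisfies $\|y\|_Y\le R$ and $\|y_t\|_Y\le N^2$ on $I$. If $m>0$, then
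\[
\Big|\int_IJ\,dt\Big|\le C_RN^4\eps^{1/2}.
\]
If $m=0$, then $v(L,\cdot)\in H^1(I)$, with $\int_Iv(L,t)^2dt\le C_R$ and $\int_Iv_t(L,t)^2dt\le C_RN^4\eps$, and
\[
\Big|\int_IJ\,dt-\frac34\int_I\frac{uv}{1+u^2}\,v_t^2\,\Big|_{x=L}dt\Big|\le C_RN^4\eps^{1/2}.
\]
\end{proposition}

Interpolation alone gives only $|J|\le C_RN^{11/2}$. The proof of the proposition runs through Section \ref{normal}. Implicit constants depend on $R$, but not on $N$ or $I$. Since $u$ is bounded, so is every smooth function of $u$. We write $|g|_\partial=|g(0)|+|g(L)|$.

The pressure need not be square integrable, so $\kappa$ need not belong to $H^2$. We first remove its rough part.

\begin{lemma}\label{form}
There are a real function $q$, a complex function $f$, and a function $\ell(t)\ge1$ with $\int_I\ell^2dt\lesssim1$, such that $k=\kappa-q$ and $\zeta=v+ik$ satisfy
\begin{gather}
\zeta_t=i(a\zeta_x)_x+f,\qquad au_x=k+q,\qquad\|\partial_x^l\zeta\|\lesssim N^l\quad(l=0,1,2),\label{S1}\\
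\|f\|+N^{-1}\|f_x\|\lesssim N^{1/2}\ell,\qquad\|q\|+N^{-1}\|q_x\|\lesssim N^{-3/2}\min(\ell,N),\label{S2}\\
\int_I|\zeta|_\partial^2\,dt\lesssim1 .\label{S3}
\end{gather}
At $x=0$ we have $u=v=v_x=0$. At $x=L$ we have $k=q=0$ and
\begin{equation}\label{S4}
k_x=0\quad\text{if }m=0;\qquad\quad |v|\lesssim1,\quad|v_t|\lesssim1+|k_x|\quad\text{if }m>0 .
\end{equation}
\end{lemma}

\begin{proof}
Put $\ell=1+\|p\|_{-1/2}+N^{-2}\|p_t\|_{-1/2}$. By \eqref{pbound}, $\int_I\ell^2\lesssim1$ and $\sup_I\|p\|_{-1/2}^2\lesssim|I|^{-1}+N^2\lesssim N^2$.

Fix $\varrho\in C_0^\infty(-1,0)$ with $\int\varrho=1$ and $\int x\varrho=0$. Let $p_N=N\varrho(N\cdot)*p$. Then $p=p_N+r_{xx}$, where $p_N$ and $r$ are supported in $[-1,L]$. The multiplier taking $p$ to $r$ is $O(\min(N^{-2},\xi^{-2}))$. Hence, for $l=0,1$,
\[
\|\partial_x^lp_N\|\lesssim N^{l+1/2}\|p\|_{-1/2},\qquad\|\partial_x^lr\|\lesssim N^{l-3/2}\|p\|_{-1/2},
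\]
and the same bounds relate $r_t$ to $p_t$.

We have $\cV'(w)\eta=\int\kappa\,(a\eta_x)_x$, and $a\eta_x$ is an arbitrary $H^1$ function vanishing at $0$. So \eqref{weak} says that $\kappa\in H^1$, $\kappa(L)=0$, and
\[
a\kappa_x=r_x+m\,v_t(L)+\int_x^L(v_t-p_N).
\]
Define
\[
q=-\int_x^L\frac{r_x}a=\frac ra+\int_x^Lr\,\Big(\frac1a\Big)_x,\qquad f=p_N-iq_t .
\]
Then $v_t=-(ak_x)_x+p_N$, and $ak_x=mv_t$ at $x=L$. Since $\kappa_t=(av_x)_x$, the equation in \eqref{S1} holds. Since $mv(L)^2\le R^2$, so does \eqref{S4}.

Clearly $\|q\|\lesssim\|r\|$ and $\|q_x\|\lesssim\|r_x\|$. Likewise
\[
\|q_t\|\lesssim\|r_t\|+\|r_x\|\|v_x\|,\qquad\|q_{xt}\|\lesssim\|r_{xt}\|+\|r_x\|\|v_x\|_\infty .
\]
As $\|v_x\|\lesssim N$ and $\|v_x\|_\infty\lesssim N^{3/2}$, this proves \eqref{S2}. Next, $\|k\|\lesssim1$ and $\|k_{xx}\|\lesssim N^2+\|a_x\|\|k_x\|_\infty\lesssim N^2+\|k\|_{H^2}^{3/4}$. This gives the bounds in \eqref{S1}.

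For \eqref{S3}, take $\chi=2x/L-1$ if $m=0$, and $\chi=x/L-1$ if $m>0$. Then
\[
\frac d{dt}\int_0^L\chi uv=\tfrac12\big[\chi|\zeta|^2\big]_0^L-\chi'\int_0^L\big(\tfrac12|\zeta|^2+(ua)_xk\big)+\int_0^L\chi\,(qk_x+up_N).
\]
Both integrals on the right are $O(\ell)$. For the last term, extend $\chi u$ by zero to $x<0$ and use $\|p_N\|_{-1/2}\lesssim\ell$. Integrating over $I$, and using \eqref{S4} if $m>0$, gives \eqref{S3}.
\end{proof}

{\bf Regularization.} The computations below need one more derivative. Let $S_\nu$ be a standard mollifier in time, and put $\zeta^\nu=S_\nu\zeta$ on a compact subinterval of the interior of $I$. The functions $u$ and $a$ are left unchanged. By \eqref{S1}, $\zeta_{xx}=\partial_t(-i\zeta/a)+\tilde f$, where $\zeta/a$ and $\tilde f$ belong to $L^2(I;H^1)$. So $\zeta^\nu$ is smooth in $t$ with values in $H^3$. It satisfies \eqref{S1} with
\[
f^\nu=S_\nu f+i\partial_x[S_\nu,a]\zeta_x,\qquad q^\nu=q+k-k^\nu .
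\]
In the expression
\[
\partial_x^2[S_\nu,a]\zeta_x=[S_\nu,a]\zeta_{xxx}+2[S_\nu,a_x]\zeta_{xx}+[S_\nu,a_{xx}]\zeta_x
\]
the first term tends to zero in $L^2$ by Friedrichs' lemma, because $a_t$ is bounded and $\zeta_{xxx}\in\partial_tL^2+L^2$. The other two tend to zero because $a_x,\zeta_x\in L^\infty(I;H^1)$. Thus $f^\nu\to f$ in $L^2_tH^1_x$. Also $\zeta^\nu\to\zeta$ in $C_tC^1_x$, since $\zeta\in L^\infty(I;H^2)\cap H^1(I;L^2)$.

For small $\nu$, all conclusions of Lemma \ref{form} therefore hold for $\zeta^\nu$, with $\ell+\|f^\nu-f\|_{H^1}$ in place of $\ell$. The identity $u_t=v_x$ is replaced by
\begin{equation}\label{S5}
|u_t-v_x|\le1 .
\end{equation}
We prove Proposition \ref{key} for $\zeta^\nu$ using only these properties, and we drop the index. The uniform bound on $v^\nu_t(L,\cdot)$ then shows that $v(L,\cdot)\in H^1$. So every term of the proposition converges as $\nu\to0$, after which we let the subinterval exhaust $I$.

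Put $\Lambda(t)=1+\|\zeta\|_\infty$. The Gagliardo--Nirenberg inequalities give
\begin{equation}\label{GN}
\begin{gathered}
\|u_x\|_\infty\lesssim\Lambda\lesssim N^{1/2},\qquad\|\zeta_x\|_\infty\lesssim N^{3/2},\qquad\|\zeta_x\|_{L^4}^2\lesssim N^2\Lambda,\\
\|f\|_\infty\lesssim N\ell,\qquad\|q\|_\infty\lesssim\min(1,\ell/N).
\end{gathered}
\end{equation}
We also note that $\int_I\ell\,dt\lesssim|I|^{1/2}\le N^{1/2}\eps$.

\subsection{A Weighted Momentum Identity}
Let $P=\partial_t-i\partial_xa\partial_x$, $b=\sqrt a$ and $h=b'(u)/a$. Then $b_t=ahu_t$ and $b_x=h(k+q)$. Observe that $h=0$ at $x=0$ and $u_x=0$ at $x=L$. Hence $a_x=b_x=0$ at both ends. Define
\[
g_0=\zeta,\qquad g_1=N^{-1}\big(b\zeta_x-\tfrac i2h\zeta^2\big).
\]

\begin{lemma}\label{gauge}
Each $g\in\{g_0,\,g_1,\,g_0+g_1,\,g_0+ig_1\}$ satisfies
\[
\|g\|\lesssim1,\qquad\|g_x\|\lesssim N,\qquad\|g\|_{L^4}^2\lesssim\Lambda,\qquad\|Pg\|\lesssim\Lambda^2+N^{1/2}\ell .
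\]
\end{lemma}
\begin{proof}
Only the bound on $Pg_1$ is not immediate from \eqref{S1}, \eqref{S2} and \eqref{GN}. We compute
\begin{align*}
P(b\zeta_x)&=bf_x+(b_t+iab_{xx})\zeta_x=bf_x+ah\zeta_x^2+a\big(h(u_t-v_x)+ih_xk+i(hq)_x\big)\zeta_x,\\
P(h\zeta^2)&=-2iah\zeta_x^2+2h\zeta f+\zeta^2Ph-4iah_x\zeta\zeta_x .
\end{align*}
The terms with $\zeta_x^2$ cancel in $NPg_1$. Since $\|Ph\|\lesssim N$ and $\|(hq)_x\|\lesssim N^{-1/2}\ell$, the other terms have norm $O(N\Lambda^2+N^{3/2}\ell)$.
\end{proof}

For such a function $g$, write
\[
G=Pg,\quad\rho=|g|^2,\quad j=\im(\bar gg_x),\quad\varpi=bj-\tfrac12hv\rho,\quad\mathfrak r=ab_x\rho_x-ahvj-\tfrac12ah\rho k_x .
\]
Then $\|\varpi\|_{L^1}\lesssim N$, $\|\mathfrak r\|_{L^1}\lesssim N\Lambda$, and
\begin{equation}\label{mass}
\rho_t+2(aj)_x=2\re(\bar gG).
\end{equation}

\begin{lemma}\label{momentum}
For a real weight $\chi\in L^\infty(I;H^2)\cap H^1(I;L^2)$,
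\begin{equation}\label{virial}
\frac d{dt}\int_0^L\chi\varpi=\int_0^L\Big(\chi_t\varpi+2b^3\chi_x|g_x|^2+\tfrac12b^3\chi_{xx}\rho_x+\chi_x\mathfrak r+b\chi_x\im(\bar Gg)\Big)+\mathcal B+\mathcal R,
\end{equation}
where $|\mathcal R|\lesssim\|\chi\|_\infty(N\Lambda^2+N^{3/2}\ell)$ and
\[
\mathcal B=\Big[\chi\big(b\im(\bar gg_t)-b^3|g_x|^2+ahvj+\tfrac12ah\rho k_x\big)-\tfrac12b^3\chi_x\rho_x\Big]_0^L .
\]
\end{lemma}
\begin{proof}
For a real weight $X$, the equation $Pg=G$ and integration by parts give
\begin{align*}
\frac d{dt}\int Xj={}&\int\Big(X_tj+(2aX_x-a_xX)|g_x|^2+\tfrac12aX_{xx}\rho_x+\im\big(\bar G(2Xg_x+X_xg)\big)\Big)\\
&+\Big[X\im(\bar gg_t)-aX|g_x|^2-\tfrac12aX_x\rho_x\Big]_0^L .
\end{align*}
Take $X=b\chi$, so that $2aX_x-a_xX=2b^3\chi_x$. From \eqref{mass} and $v_t=-(ak_x)_x+\re f$,
\begin{align*}
-\frac12\frac d{dt}\int\chi hv\rho={}&-\int\Big(\tfrac12(\chi h)_tv\rho+(\chi hv)_xaj+\tfrac12(\chi h\rho)_xak_x\Big)\\
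&-\int\chi h\big(\tfrac12\rho\re f+v\re(\bar gG)\big)+\Big[\chi ah\big(vj+\tfrac12\rho k_x\big)\Big]_0^L .
\end{align*}
Add the two identities. The terms $\chi ahv_xj$ and $\frac12\chi ahk_x\rho_x$ cancel. We obtain \eqref{virial}, where $\mathcal R$ is the integral of $\chi$ times
\begin{multline*}
ah(u_t-v_x)j+\tfrac12a\big(h_xk+(hq)_x\big)\rho_x-\tfrac12h_tv\rho-ah_x\big(vj+\tfrac12\rho k_x\big)\\
-\tfrac12h\rho\re f+\im\big(\bar G(2bg_x+b_xg)\big)-hv\re(\bar gG).
\end{multline*}
By \eqref{GN} and Lemma \ref{gauge}, each term has $L^1$ norm $O(N\Lambda^2+N^{3/2}\ell)$.
\end{proof}

\subsection{Boundary and Bilinear Estimates}
At $x=L$ we have $k_t=a_x=0$. So \eqref{S1} gives
\begin{equation}\label{atL}
av_{xx}=-\im f,\qquad ak_{xx}=\re f-v_t\qquad\text{at }x=L .
\end{equation}
If $m=0$, then $Ng_1=\alpha+i\beta$ at $x=L$, where $\alpha=bv_x$ and $\beta=-\frac12hv^2$. For any Lipschitz $\lambda(t)$ we then have, at $x=L$,
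\begin{equation}\label{twist}
N^2\lambda\im(\bar g_1\partial_tg_1)=-(\lambda\alpha\beta)_t+\lambda_t\alpha\beta+2\lambda\alpha\beta_t .
\end{equation}

\begin{lemma}[Beam Trace Regularity]\label{traces}
Let $\fb(t)=N^4+N^3\ell^2+N^2|\zeta_x|_\partial^2+|\zeta_{xx}|_\partial^2$. Then $|\zeta_t|_\partial^2\lesssim\fb$ and $\int_I\fb\,dt\lesssim N^4\eps$.
\end{lemma}
\begin{proof}
The first claim follows from \eqref{S1} and \eqref{GN}. For the second, take in \eqref{virial} a fixed $\chi(x)$ equal to $1$ near one end and to $0$ near the other. This gives $|\int_I\mathcal B\,dt|\lesssim N^2\eps$. Note also that $N\partial_xg_1=b\zeta_{xx}+O(N^2)$ pointwise.

At $x=0$, both $g_0$ and $g_1$ are purely imaginary and $h=0$. So $\mathcal B=b^3|g_x|^2$, which gives the bounds on $\zeta_x(0)$ and $\zeta_{xx}(0)$.

At $x=L$, $g_0$ is real, so for $g=g_0$ we have $\mathcal B=-b^3|\zeta_x|^2+O(N|\zeta_x|)$. This gives the bound on $\zeta_x(L)$. If $m>0$, then \eqref{S4} and \eqref{atL} give $|\zeta_{xx}(L)|\lesssim N^{3/2}+N\ell$, which suffices. If $m=0$, take $g=g_1$ and use \eqref{twist} with $\lambda=b$:
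\[
\mathcal B=-b^3|g_x|^2-N^{-2}(b\alpha\beta)_t+O\big(N^2+|v_t|+N|g_x|\big).
\]
Here $N^{-2}b\alpha\beta=O(N^{1/2})$, and $|v_t|\lesssim N|g_x|+N^2+N\ell$ by \eqref{atL}. Hence $\int_I|g_x(L)|^2dt\lesssim N^2\eps$.
\end{proof}

Together with \eqref{S3}, this proves the two trace bounds in Proposition \ref{key}.

\begin{lemma}[Bilinear Estimates]\label{bilinear}
Let $Q_1=(\bar\zeta\zeta_x)_x$ and $Q_2=\zeta\zeta_{xx}-\zeta_x^2$. Then
\[
\int_I\big(\|Q_1\|^2+\|Q_2\|^2+N^3\Lambda^3\big)dt\lesssim N^4\eps^{1/2}.
\]
\end{lemma}
\begin{proof}
{\bf Step 1.} We claim that each $g$ in Lemma \ref{gauge} satisfies
\begin{equation}\label{morawetz}
\int_I\|\rho_x\|^2dt\lesssim N^2\eps^{1/2}.
\end{equation}
Take $\chi=\int_0^x\rho-\frac xL\int_0^L\rho$. This weight is bounded and vanishes at both ends. Also $\chi_x=\rho+O(1)$ and $\chi_{xx}=\rho_x$. By \eqref{mass},
\[
\chi_t=-2aj+O\big(|g|_\partial|g_x|_\partial+\|G\|\big).
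\]
Since $\rho|g_x|^2=j^2+\frac14\rho_x^2$, the leading terms of \eqref{virial} add up to $\int b^3\rho_x^2$. The terms $\pm ahv\rho j$ from $\chi_t\varpi$ and $\chi_x\mathfrak r$ cancel. Using $\|\rho\|_\infty\lesssim N$, we get
\[
\int b^3\rho_x^2=\frac d{dt}\int\chi\varpi-\int\big(ab_x\rho\rho_x-\tfrac12ah\rho^2k_x\big)+O\big(N^2+N^{3/2}\ell+N|g|_\partial|g_x|_\partial\big).
\]
Integrate the term with $k_x$ by parts. There is no boundary contribution, because $hk=0$ at both ends. The second integral on the right is then $O(N\|\rho_x\|+N^2)$ and can be absorbed. Finally, \eqref{S3} and Lemma \ref{traces} give $\int_I|g|_\partial^2\lesssim1$ and $\int_I|g_x|_\partial^2\lesssim N^2\eps$. This proves \eqref{morawetz}.

\smallskip\noindent{\bf Step 2.} For $g=g_0$, the inequality $\|\rho\|_\infty\lesssim\|\rho\|_{L^1}^{1/3}\|\rho_x\|^{2/3}+\|\rho\|_{L^1}$ gives $\Lambda^3\lesssim1+\|\rho_x\|$. So $\int_I\Lambda^3\lesssim N\eps^{1/2}$.

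By polarization, $(\bar g_0g_1)_x$ satisfies the bound \eqref{morawetz}. So does $g_0\partial_xg_1-g_1\partial_xg_0$, because
\[
|g_0\partial_xg_1-g_1\partial_xg_0|^2=|(\bar g_0g_1)_x|^2-\partial_x|g_0|^2\;\partial_x|g_1|^2 .
\]
Multiplied by $N$, these two expressions equal $bQ_1$ and $bQ_2$ up to errors $O(N|\zeta_x|+N^{3/2}|\zeta|)$. The errors have $L^2$ norm $O(N^2)$.
\end{proof}

\subsection{Normal Forms and Proof of Proposition \ref{key}}\label{normal}
Call a function of $t$ {\em negligible} if its integral over $I$ is $O(N^4\eps^{1/2})$. A function of $(x,t)$ is called negligible if its integral in $x$ is. By the last two lemmas, anything bounded by a multiple of
\[
N^4\ell+N^3\Lambda^3+\fb+\|Q_1\|^2+\|Q_2\|^2
\]
is negligible. So is the time derivative of a quantity of size $O(N^{7/2})$.

A {\em monomial} of degree $n$ is a smooth function of $u$ times $n$ factors taken from $v,k,v_x,k_x,v_{xx},k_{xx}$. Its {\em weight} $s$ is $n$ plus the total number of derivatives. It is {\em odd} or {\em even} according to the number of factors $v,v_x,v_{xx}$. By \eqref{S1} and \eqref{GN}:
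\begin{itemize}
\item if $n\ge2$ and at most two factors are second derivatives, its $L^1$ norm is $O(N^{s-n/2-1})$;
\item if at most one factor is a second derivative, its $L^2$ norm is $O(N^{s-n/2-1/2})$.
\end{itemize}
Both bounds persist if some factors $k$ are replaced by $q$.

Below we substitute $u_x=(k+q)/a$, $u_t=v_x+O(1)$ and $\zeta_t=i(a\zeta_x)_x+f$. Besides monomials of weight $8$, this produces only {\em remainders} of the forms
\[
O(|f|)\,M_{5,2},\qquad q\,M_{7,3},\qquad q_x\,M_{6,3},\qquad O(1)\,M_{6,3}.
\]
Here $M_{s,n}$ is a monomial of weight $s$ and degree at least $n$, possibly with some factors $k$ replaced by $q$. By \eqref{S2} and \eqref{GN}, every remainder has $L^1$ norm $O(N^4\ell)$ and is negligible.

Let $M$ be a polynomial in $v,k,v_x,k_x$ with constant coefficients, of weight $6$ and degree $n\in\{3,4\}$. Define
\begin{align*}
\cL M&=(M_k-\partial_xM_{k_x})\,v_{xx}-(M_v-\partial_xM_{v_x})\,k_{xx}\\
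&=i(M_\zeta-\partial_xM_{\zeta_x})\,\zeta_{xx}-i(M_{\bar\zeta}-\partial_xM_{\bar\zeta_x})\,\bar\zeta_{xx}.
\end{align*}
For smooth $\Gamma=\Gamma(u)$, one integration by parts gives
\begin{equation}\label{NF}
\frac d{dt}\int_0^L\frac\Gamma aM=\int_0^L\big(\Gamma\,\cL M+M'\big)+\Big[\frac\Gamma a\big(M_{v_x}v_t+M_{k_x}k_t\big)\Big]_0^L .
\end{equation}
Here $M'$ is a sum of remainders and of monomials of weight $8$ and degree greater than $n$. These monomials are odd if $M$ is even. The left side is negligible, since $\|M\|_{L^1}\lesssim N^{7/2}$.

\begin{lemma}\label{quartic}
Every odd monomial of weight $8$ and degree at least $4$ is negligible.
\end{lemma}
\begin{proof}
In degree at least $6$ the $L^1$ norm is $O(N^4)$. In degree $5$ it is bounded by a multiple of
\[
\Lambda^3\|\zeta_x\|\|\zeta_{xx}\|+\Lambda^2\|\zeta_x\|\|\zeta_x\|_{L^4}^2\lesssim N^3\Lambda^3 .
\]

In degree $4$, write $A\sim0$ if $\Gamma(u)A$ is negligible for every smooth $\Gamma$. Three kinds of expressions have this property.
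\begin{itemize}
\item Products of two of $Q_1,\bar Q_1,Q_2$, by Lemma \ref{bilinear}.
\item The $x$-derivative of a product of one undifferentiated and three once differentiated factors. Integration by parts leaves terms of degree $5$, remainders, and a boundary term $O(|\zeta|_\partial|\zeta_x|_\partial^3)=O(\fb)$.
\item $\cL M$ for $M$ of degree $4$. The boundary term in \eqref{NF} is $O(N|\zeta_x|_\partial|\zeta_t|_\partial)=O(\fb)$.
\end{itemize}
An odd quartic monomial has an odd number of factors $k,k_x,k_{xx}$. Apart from its coefficient, it is therefore a real combination of imaginary parts of products of $\zeta,\bar\zeta$ and their derivatives. By conjugation, we may assume that at most two factors are conjugated.

\smallskip\noindent{\bf No conjugated factor.} The products are $A_1=\zeta^2\zeta_{xx}^2$, $A_2=\zeta\zeta_x^2\zeta_{xx}$ and $A_3=\zeta_x^4$. We have
\[
Q_2^2=A_1-2A_2+A_3,\qquad(\zeta\zeta_x^3)_x=3A_2+A_3,\qquad\cL(\zeta^2\zeta_x^2)=-2i(A_1+A_2).
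\]
Hence $6A_2\sim0$, and then $A_1\sim A_3\sim0$.

\smallskip\noindent{\bf One conjugated factor.} The products are
\begin{gather*}
B_1=\bar\zeta\zeta\zeta_{xx}^2,\qquad B_2=\bar\zeta\zeta_x^2\zeta_{xx},\qquad B_3=\bar\zeta_x\zeta\zeta_x\zeta_{xx},\\
B_4=\bar\zeta_x\zeta_x^3,\qquad B_5=\bar\zeta_{xx}\zeta^2\zeta_{xx},\qquad B_6=\bar\zeta_{xx}\zeta\zeta_x^2 .
\end{gather*}
We have
\begin{align*}
\cL(\bar\zeta_x\zeta^2\zeta_x)&=2iB_6,&(\bar\zeta\zeta_x^3)_x&=3B_2+B_4,\\
(\bar\zeta_x\zeta\zeta_x^2)_x&=2B_3+B_4+B_6,&Q_1Q_2&=B_1-B_2+B_3-B_4,\\
\cL(\bar\zeta\zeta\zeta_x^2)&=-i(2B_1+B_2+2B_3+B_6),&\bar Q_1Q_2&=B_3-B_4+B_5-B_6 .
\end{align*}
The first two rows give $B_6\sim0$, $B_4\sim-3B_2$, $B_3\sim\frac32B_2$ and $B_1\sim-\frac72B_2$. The last row then gives $B_2\sim0$ and $B_5\sim0$.

\smallskip\noindent{\bf Two conjugated factors.} Up to conjugation, the products that are not real are $C_1=\bar\zeta^2\zeta_{xx}^2$, $C_2=\bar\zeta_x^2\zeta\zeta_{xx}$ and $C_3=\bar\zeta|\zeta_x|^2\zeta_{xx}$. We have
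\[
\cL(|\zeta|^2|\zeta_x|^2)=2\im C_2,\quad\im(\zeta\zeta_x\bar\zeta_x^2)_x=\im(C_2-2C_3),\quad\im Q_1^2=\im(C_1+2C_3).
\]
So all three imaginary parts are $\sim0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
We write $\approx$ for equality up to negligible functions of $t$. Put
\[
M_1=v_xv_{xx}^2,\qquad M_2=v_xk_{xx}^2,\qquad M_3=k_xv_{xx}k_{xx}.
\]
By Lemma \ref{quartic}, $J\approx3D\int uM_1$.

\smallskip\noindent{\bf Step 1: Two cubic relations.} We have $\cL(k_x^3)=-6M_3$ and $\cL(k_xv_x^2)=2(M_2+M_3-M_1)$. Apply \eqref{NF} to these two even polynomials, with $\Gamma=u$. The boundary terms vanish at $x=0$, where $u=0$. At $x=L$ we have $k_t=0$, so only a multiple of $k_xv_xv_t$ remains. By \eqref{S4} it vanishes if $m=0$, and it is $O(N^{3/2}|\zeta_x|_\partial^2)=O(\fb)$ if $m>0$. Lemma \ref{quartic} now gives
\begin{equation}\label{cubic}
\int uM_3\approx0,\qquad\int uM_2\approx\int uM_1 .
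\end{equation}

\smallskip\noindent{\bf Step 2: The third weight.} Let $\Gamma=3Du/(4b^5)$. Apply \eqref{virial} with $g=g_1$ and $\chi=\Gamma v$, and multiply by $N^2$. The left side is negligible, because $N^2\int\chi\varpi=O(N^{7/2})$. Since $\|\chi\|_\infty\lesssim\Lambda$ and $\|\chi_x\|_{L^4}\lesssim N\Lambda^{1/2}$,
\[
N^2|\mathcal R|+N^2\int|\chi_xGg|\lesssim N^3\Lambda^3+N^4\ell .
\]
Apart from terms containing $q$, the real parts of $Ng_1$ and $N\partial_xg_1$ are even or odd as follows: real parts are odd and imaginary parts are even. Thus $\rho$, $\rho_x$, $|g_x|^2$, $\mathfrak r$ and $\chi_t$ are even, while $\varpi$, $\chi_x$ and $\chi_{xx}$ are odd. The four other interior terms are therefore sums of remainders and of odd monomials of weight $8$.

The term $\chi_x\mathfrak r$ has degree at least $4$. The cubic parts of the first three terms are
\[
b^5\Gamma(M_3-M_2),\qquad2b^5\Gamma(M_1+M_2),\qquad b^5\Gamma(M_1+M_3).
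\]
By Lemma \ref{quartic} and \eqref{cubic}, the interior terms contribute
\begin{equation}\label{interior}
\frac{3D}4\int u\,(3M_1+M_2+2M_3)\approx3D\int uM_1\approx J .
\end{equation}

\smallskip\noindent{\bf Step 3: The case $m=0$.} By Step 2, $J\approx-N^2\mathcal B$. At $x=0$ we have $\chi=\chi_x=0$. At $x=L$ we have $\chi_x=\Gamma v_x$ and, by \eqref{atL},
\[
Ng_x=b\zeta_{xx}-ihvv_x=-ib^{-1}v_t+O(N^{-1/2}\fb^{1/2}),\qquad\re(Ng_x)=O(N\ell).
\]
Also $|v|\lesssim N^{1/2}$, $k_x=0$, and $N|Ng|+|Ng_x|\lesssim\fb^{1/2}$. It follows that
\[
N^2\chi b^3|g_x|^2=b\Gamma vv_t^2+O(\fb),\qquad N^2|\chi vj|\lesssim\fb,\qquad N^2|\chi_x\rho_x|\lesssim v_x^2N\ell+N|v_x|\fb^{1/2}\lesssim\fb .
\]
For the remaining term use \eqref{twist} with $\lambda=b\chi$. Here $\lambda\alpha\beta=O(N^3)$, and
\[
|\lambda_t\alpha\beta|+|\lambda\alpha\beta_t|\lesssim v^2|v_x||v_t|+|v|^3|v_x||u_t|\lesssim\fb .
\]
Hence $J\approx b\Gamma vv_t^2|_{x=L}$. Since $b^4=D(1+u^2)$, we have $b\Gamma=\frac34u/(1+u^2)$, as required.

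\smallskip\noindent{\bf Step 4: The case $m>0$.} Use instead the weight $\chi=\Gamma v-\frac xL\theta(t)$, where $\theta=(\Gamma v)|_{x=L}$. By \eqref{S4} and \eqref{S5}, $|\theta|\lesssim1$ and $|\theta_t|\lesssim1+|\zeta_x|_\partial$. After multiplication by $N^2$, the new interior terms are $O(N^3|\theta_t|+N^4\ell)=O(\fb+N^4\ell)$. So \eqref{interior} is unchanged.

The weight now vanishes at both ends, and $\mathcal B=-\frac12[b^3\chi_x\rho_x]_0^L$. The part $-\theta/L$ of $\chi_x$ contributes $O(\fb)$ to $N^2\mathcal B$. The part $\Gamma v_x$ vanishes at $x=0$. At $x=L$, \eqref{S4} and \eqref{atL} bound its contribution by a multiple of
\[
|\zeta_x|\,(1+|\zeta_x|)\,(N^{3/2}+N\ell)\lesssim\fb .
\]
Hence $J\approx0$.
\end{proof}

\subsection{Completion of the Proofs of Theorems \ref{th:free} and \ref{th:mass}}
Fix $T$, and let $R=R(T,\|y_0\|_Y)$. We work on $[0,\min(T,T^*))$. Put $\vartheta(t)=[u(L,t)v(L,t)]_+$ if $m=0$, and $\vartheta=0$ if $m>0$. Let $\Theta(t)=1+\max_{[0,t]}\vartheta$.

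Suppose that $\|y_t\|_Y\le N^2$ on $I=[t',t'']$, where $N\ge1$ and $|I|\le1$. Then $\vartheta\lesssim N^{1/2}$ on $I$, and $\int_I|\langle p_t,v_x\rangle|\,dt\lesssim N^4|I|^{1/2}$ by \eqref{pbound}. So \eqref{energy1} and Proposition \ref{key} give
\begin{equation}\label{growth}
\cZ(t'')-\cZ(t')\le CN^4\Big(|I|^{1/2}+N^{-1/2}+|I|\max_I\vartheta\Big).
\end{equation}
If $|I|<N^{-2}$, the proposition does not apply, but then \eqref{growth} follows from $|J|\lesssim N^{11/2}$.

Let $\cZ_0=\max(\cZ(0),K_0)$, where $K_0$ is a large constant depending on $R$. For $l\ge0$, let $t_l$ be the first time at which $\cZ=2^l\cZ_0$, if there is one. On $[0,t_{l+1}]$ we may take $N=N_l$ with $N_l^4\simeq2^l\cZ_0$. Apply \eqref{growth} on $[t_l,t_{l+1}]$. For $K_0$ large the term $N_l^{-1/2}$ is absorbed, and we find $c_1=c_1(R)\in(0,1)$ such that
\begin{equation}\label{doubling}
(t_{l+1}-t_l)\,\Theta(t_{l+1})\ge c_1,\qquad\Theta(t_{l+1})\lesssim(2^l\cZ_0)^{1/8}.
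\end{equation}
The first inequality is trivial when $t_{l+1}-t_l>1$.

By \eqref{doubling}, at most $t\Theta(t)/c_1$ of these intervals fit in $[0,t]$. Therefore
\[
\cZ(t)\le\cZ_0\,2^{1+t\Theta(t)/c_1}.
\]
For $m=0$ this is Theorem \ref{th:free}(i). For $m>0$ we have $\Theta\equiv1$. Since $T$ is arbitrary, Theorem \ref{th:local} then gives $T^*=\infty$, and Theorem \ref{th:mass} is proved.

Now let $m=0$ and $T^*<\infty$, and take $T\ge T^*$. All the times $t_l$ exist, and \eqref{doubling} forces $\Theta(t_l)\to\infty$. Since $\Theta(t_l)=O(2^{l/8})$, there are infinitely many $l$ with $\Theta(t_{l+1})\le2\Theta(t_l)$. For these $l$,
\[
(T^*-t_l)\,\Theta(t_l)\ge c_1/2 .
\]
Choose $s_l\le t_l$ with $\Theta(t_l)=1+\vartheta(s_l)$. Then $s_l\to T^*$ and $\limsup_l\,(T^*-s_l)\vartheta(s_l)\ge c_1/2$. Next, the bound $\int_Iv(L,t)^2dt\le C_R$ of Proposition \ref{key} does not involve $N$. It thus holds on every compact interval $I\subset[0,T^*)$ with $|I|\le1$. This proves (ii).

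Finally, take $T=1$. If $T^*\le1$, then \eqref{doubling} gives
\[
T^*\ge t_1-t_0\gtrsim\cZ_0^{-1/8}\gtrsim(1+\|y_t(0)\|_Y)^{-1/4}.
\]
This proves (iii) and completes the proof of Theorem \ref{th:free}. \qed

\end{document}
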